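# Exact tails and complete position-velocity sorting for a trapped ion between two temperature reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using products of random matrices, we determine the steady state of a harmonically trapped ion undergoing Langevin collisions with two ideal gases at temperatures $T_h>T_c$, in one and three dimensions. For unequal ion and hot-atom masses, the phase-space density falls off at large energy $H$ as $H^{-\kappa}e^{-H/T_h}$, with $\kappa$ independent of both temperatures. We prove that position-velocity sorting, previously seen numerically, is monotonic and complete: the local temperature rises strictly with displacement and tends to $T_h$, however dilute the hot gas. An engine run between the edge and the center of the trap can therefore approach the Carnot efficiency of the two gases. We also show that the power-law tails reported in the absence of micromotion cannot persist at high velocity, for either Langevin or geometric cross sections and a broad class of static traps.

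---

Systems that carry heat between reservoirs have no general counterpart of the Gibbs distribution. Much of what is known about their steady states comes from a few solvable models, such as harmonic chains and lattice gases [1]. Hybrid atom-ion traps [2] offer a chance to add a model that is both solvable and close to experiment.

Vaca, Chen, Hudson, and Levine [3] proposed one such system, a single ion in two buffer gases at different temperatures. Their numerical solutions showed power-law velocity tails even without micromotion, a violation of the Einstein relation, and an excess of fast ions at high potential energy, which they called position-velocity sorting. In one example, an engine driven by this sorting had efficiency 0.166. Power laws in radio-frequency (rf) traps with one gas [4] have been explained by multiplicative noise [5] and by approximate mixtures of thermal states [6]. For untrapped gases coupled to several reservoirs, Carlen *et al.* proved convergence to a steady state [7], and found that state to be a mixture of Maxwellians in models where the reservoirs resample the velocity [8]. Those states are spatially uniform. To our knowledge, neither the tails nor the sorting of the trapped two-temperature system has been derived.

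We settle three questions here. (i) We find the asymptotic form of the distribution, which corrects the static-trap power laws of Ref. [3]. (ii) We prove that sorting occurs for all masses, collision rates, and trap frequencies, and that it is complete at the edge of the trap. (iii) We identify a violation of the fluctuation-dissipation theorem (FDT) that no effective temperature can remove. No expansion in the mass ratio or temperature difference is used. The two longer proofs are in the supplemental material.

We set $k_B$ and the ion mass to one and work in $d=1$ or $3$ dimensions. The ion has energy $H=v^2/2+U(x)$, and its distribution obeys the master equation of Ref. [3],

$$
(\partial_t+v\cdot\nabla_x-\nabla U\cdot\nabla_v)P=\int dv'\,\big[W(v|v')P(x,v')-W(v'|v)P(x,v)\big]. \tag{1}
$$

Gas $i=h,c$ has atomic mass $m_i$ and a Maxwellian velocity distribution $\mathcal M_i(u)$ at temperature $T_i$, with $T_h>T_c>0$. Collisions occur at rate $\nu_i|v-u|^\gamma\mathcal M_i(u)\,du$, with $\nu_i>0$. Here $\gamma=0$ for the Langevin cross section and $\gamma=1$ for the geometric one. An elastic collision gives [5,9]

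$$
v'=\frac{v+m_iu+m_iR(v-u)}{1+m_i}, \tag{2}
$$

where $-R$ is a uniformly random rotation. In one dimension $R=-1$, and in three the scattering is isotropic. We write $\alpha=(1-m_h)/(1+m_h)$.

We first take Langevin collisions in a static trap $U=\sum_j\omega_j^2x_j^2/2$, with all $\omega_j>0$. In the coordinates $z=(\omega_1x_1,\dots,\omega_dx_d,v)$ the energy is $|z|^2/2$, and free flight is a rotation $e^{tJ}$. Equation (2) becomes

$$
v'=Av+\sqrt{T_i}\,B\zeta,\qquad A=\frac{1+m_iR}{1+m_i},\qquad B=\frac{\sqrt{m_i}\,(1-R)}{1+m_i},
$$

where $\zeta$ is a standard Gaussian vector and $AA^T+BB^T=1$.

Number the collisions backward from the present. The waiting times $\tau_n$ are exponential with rate $\nu=\nu_h+\nu_c$, and each collision is hot with probability $p=\nu_h/\nu$. We call the list of times, species, and rotations the *history*. It is independent of the $\zeta_n$, and $\mathbb E$ denotes the average over it. Define

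$$
G_0=1,\qquad G_n=G_{n-1}e^{\tau_nJ}\,\mathrm{diag}(1,A_n).
$$

The present $z$ is $G_n$ times its value just before collision $n$, plus the propagated kicks of collisions $1,\dots,n$. Given the history, these kicks are independent Gaussians. Because $BB^T=1-AA^T$, kick $n$ has covariance $T_{i_n}\Delta_n$, where

$$
\Delta_n=G_{n-1}G_{n-1}^T-G_nG_n^T\ge0 .
$$

For any vector $\xi$ we have $|\xi|^2-|G_1^T\xi|^2=|B_1^Tw|^2$, where $w$ is the velocity part of $e^{-\tau_1J}\xi$. For either species, the mean of this loss is a positive definite quadratic form in $\xi$. Hence there is a $c_0>0$ such that

$$
\mathbb E_i|G_1^T\xi|^2\le(1-c_0)|\xi|^2, \tag{3}
$$

where $\mathbb E_i$ conditions on the collisions being of species $i$. It follows that $G_n\to0$ almost surely, so the initial state is forgotten and $\sum_n\Delta_n=1$. The unique steady state is therefore

$$
P(z)=\mathbb E\,\frac{e^{-z\cdot\Sigma^{-1}z/2}}{\sqrt{\det 2\pi\Sigma}},\qquad
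\Sigma=T_h-(T_h-T_c)Y,\qquad Y=\sum_{n\ \mathrm{cold}}\Delta_n . \tag{4}
$$

This is an exact, matrix-valued version of the temperature mixtures of Refs. [6,8]. Since $0\le Y\le1$, we have $T_c\le\Sigma\le T_h$. With $P_i=(2\pi T_i)^{-d}e^{-H/T_i}$, this gives

$$
(T_c/T_h)^d\,P_c\le P\le(T_h/T_c)^d\,P_h ,
$$

which already excludes a power-law tail.

Our first main result is the precise tail. *If $m_h\neq1$, then as $H\to\infty$, uniformly in the direction $\hat z$,*

$$
P(z)=\big[\varphi(\hat z)+o(1)\big]\left[\frac{T_h^2}{(T_h-T_c)H}\right]^{\kappa}P_h(z). \tag{5}
$$

*The function $\varphi$ is continuous, positive, and independent of both temperatures. The exponent is the unique positive root of*

$$
\Lambda(\kappa)=\ln\!\Big(1+\frac{\nu_c}{\nu_h}\Big),\qquad
\Lambda(s)=\lim_{n\to\infty}\frac1n\ln\max_{|\theta|=1}\mathbb E_h|G_n^T\theta|^{-2s}. \tag{6}
$$

Thus $\kappa$ depends on neither temperature, nor on the mass of the cold atoms. The proof also shows how the ion reaches the far tail. For every fixed $n$, the probability that its last $n$ collisions were all hot tends to one as $H\to\infty$. Reference [3] attributed sorting to one or a few hot collisions. At the highest energies a long unbroken run is needed, and $H^{-\kappa}$ is the price of avoiding the cold gas during that run.

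In one dimension the exponent can be made explicit. Let $y=2\pi\nu/\omega$. Relative to the uniform density, the density of $\omega\tau$ modulo $2\pi$ lies between $y/(e^y-1)$ and $y/(1-e^{-y})$. A collision at phase $\vartheta$ multiplies $|G_n^T\theta|^2$ by $1-(1-\alpha^2)\sin^2\vartheta$. Averaging the $-\kappa$ power of this factor at each step gives

$$
\frac{1-e^{-y}}{y}\le\frac{{}_2F_1\!\left(\kappa,\tfrac12;1;1-\alpha^2\right)}{1+\nu_c/\nu_h}\le\frac{e^y-1}{y}. \tag{7}
$$

Both bounds tend to one when the ion oscillates many times between collisions. In that limit, for example, $\kappa=1$ when $p=|\alpha|$.

The exponential rate in Eq. (5) is far more general than the solvable model. Take either cross section and any $C^2$ potential satisfying

$$
U\to\infty,\qquad|\nabla U|\to\infty,\qquad|\nabla\nabla U|=o(|\nabla U|^2)\qquad\text{as }|x|\to\infty. \tag{8}
$$

*Then, for all masses, every stationary probability density of the process satisfies*

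$$
\langle e^{\lambda H}\rangle<\infty\quad\text{for }\lambda<1/T_h,\qquad
\langle e^{\lambda v^2/2}\rangle=\infty\quad\text{for }\lambda>1/T_h. \tag{9}
$$

*The same holds for the velocity distribution with no trap.* This covers every static case in Ref. [3]. The power laws seen there can describe only a finite window of velocities.

In an rf trap with a linear force and Langevin collisions, the flight matrices are no longer rotations. For an ion started at rest at the center, however, the covariance given the history is still $\sum_nT_{i_n}\Delta_n$, with new matrices $\Delta_n\ge0$ that do not depend on the temperatures. Let $\Phi(V)$ be the probability that $|v_j|>V$ when both gases have unit temperature. Comparing Gaussian variances history by history gives, at every time,

$$
\Phi(V/\sqrt{T_c})\le\mathrm{Prob}(|v_j|>V)\le\Phi(V/\sqrt{T_h}).
$$

A temperature difference therefore neither creates a power law nor changes the exponent of one produced by micromotion.

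We now turn to sorting, again for Langevin collisions in a static harmonic trap. Fix a principal axis $j$ and write $x=x_j$ and $U_j=\omega_j^2x^2/2$. Let $\rho(x)$ be the marginal density and $T(x)=\langle v_j^2\,|\,x\rangle$ the local temperature. By Eq. (4), $\rho\propto\mathbb E[S^{-1/2}e^{-U_j/S}]$, where $S=\Sigma_{jj}$.

The particle current along this axis is constant and integrable, so it vanishes. The mean collisional force is $-\Gamma v$, where $\Gamma=\sum_i\nu_i(1-\mathbb E_iA)$ is a positive scalar, so its average at fixed $x$ also vanishes along the axis. The first velocity moment of Eq. (1) is then $(\rho T)'=-U_j'\rho$. Integrating in from infinity,

$$
T(x)=\frac{\mathbb E[S^{1/2}e^{-U_j/S}]}{\mathbb E[S^{-1/2}e^{-U_j/S}]}\equiv\langle S\rangle_x,\qquad
\frac{dT}{dU_j}=\langle S\rangle_x\langle S^{-1}\rangle_x-1 . \tag{10}
$$

Long runs of either species have positive probability, so by Eq. (3) the support of $S$ contains both $T_c$ and $T_h$. The Cauchy-Schwarz inequality then makes the derivative strictly positive. As $U_j\to\infty$, the weight concentrates at the top of the support. This proves our second main result: *for all masses, collision rates, and trap frequencies, $T(x)$ increases strictly with $|x|$ and tends to $T_h$.*

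For $m_h\ne1$, Eq. (5) says more. It shows that $P/P_h\le C|z|^{-2\kappa}$, and that a bounded shift of a large $z$ changes $P/P_h$ by a factor tending to one. By dominated convergence, *the entire conditional velocity distribution tends to the Maxwellian at $T_h$ as $|x|\to\infty$*, with all its moments.

The same argument gives $\rho\,e^{U_j/T_h}\sim\mathrm{const}\times U_j^{-\kappa}$. This function is a Laplace transform in the variable $\beta=1/S-1/T_h\ge0$, so its derivatives are monotonic and the asymptotic form may be differentiated [10]. Hence $\langle\beta\rangle_x\sim\kappa/U_j$ and $\langle\beta^2\rangle_x=O(U_j^{-2})$. Using $S=T_h-T_h^2\beta+O(\beta^2)$, we find

$$
T(x)=T_h-\frac{\kappa T_h^2}{U_j}+o(U_j^{-1}). \tag{11}
$$

An averaged form of complete sorting holds beyond the solvable model. *In one dimension, for either cross section and any potential obeying Eq. (8), every steady state satisfies*

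$$
\lim_{x\to\infty}\frac1{U(x)}\int_{x_0}^{x}\frac{U'(x')}{T(x')}\,dx'=\frac1{T_h} \tag{12}
$$

*for any sufficiently large fixed $x_0$.*

These results determine the efficiency available to the engine of Ref. [3], whose reservoirs touch the ion through thin wires at the center and at position $x$. We model each wire as a vanishingly weak bath that exchanges energy with $v_j$ by Langevin collisions. The mean energy transfer then vanishes when the wire's temperature equals the local $T$, and the engine's reversible efficiency is $\eta(x)=1-T(0)/T(x)$.

Return to the solvable model. Since $\mathbb E_iBB^T$ is a scalar proportional to $b_i=m_i/(1+m_i)^2$, we have $\mathbb E[T_{i_n}\Delta_n]=\bar T\,\mathbb E\Delta_n$. Thus $\mathbb E\Sigma=\bar T$, where

$$
\bar T=\frac{\nu_hb_hT_h+\nu_cb_cT_c}{\nu_hb_h+\nu_cb_c}.
$$

The increasing profile $T(x)$ has mean $\bar T$, so $T_c<T(0)<\bar T$. It follows that $\eta(x)$ increases strictly with $|x|$ to a limit $\eta_\infty$ obeying

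$$
1-\frac{\bar T}{T_h}<\eta_\infty<1-\frac{T_c}{T_h}. \tag{13}
$$

Diluting the hot gas sends $\bar T\to T_c$ but leaves the edge at $T_h$, so $\eta_\infty$ approaches the Carnot value. Take the ion, cold, and hot masses of Ref. [3] (173, 40, and 2 amu), with $T_h=100\,T_c$ and $\nu_h/\nu_c=0.01$. Then $0.989<\eta_\infty<0.99$, compared with the value 0.166 obtained there at one finite separation. This is a limit of vanishing power, since the ion rarely reaches the hot wire.

We next consider the FDT. With no trap, the mean velocity relaxes at rate $\Gamma$ and the velocity autocorrelation is $\bar Te^{-\Gamma t}$. The mobility is $\mu=1/\Gamma$ and the diffusivity is $D=\bar T/\Gamma$, as is familiar for a constant mean free time [11]. The linear growth of $D$ at fixed $\mu$ found in Ref. [3] can thus be absorbed into the single temperature $\bar T$.

The response to the trap stiffness $k=\omega_j^2$ cannot. Equation (4) gives $\langle x^2\rangle=\bar T/k$ and $\langle x^4\rangle=3\,\mathbb ES^2/k^2$. The ratio that equals the temperature in equilibrium is therefore

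$$
\frac{\mathrm{Var}(x^2)}{-2\,\partial_k\langle x^2\rangle}=\bar T+\frac{3\,\mathrm{Var}\,S}{2\bar T}>\frac D\mu . \tag{14}
$$

Whenever $T_h>T_c$, no temperature satisfies both relations.

We have shown that the hot gas alone sets the exponential decay rate and the edge temperature in a static trap. In the solvable model the cold gas contributes only an algebraic factor to the tail. Experiments should aim for small $\kappa$. Since $\Lambda(s)\le s\ln\alpha^{-2}$, the light, dilute hot gas in the example above has $\kappa>99$, which puts the asymptotic regime out of reach. A hot gas of mass 40 amu with $\nu_c/\nu_h\approx0.6$ and $\nu\ll\omega$ instead gives $\kappa\approx1$ in the one-dimensional model. Where micromotion is negligible, position measurements alone could test the temperature independence of $\kappa$, and position-resolved velocity measurements could test Eq. (10). For geometric cross sections and anharmonic traps, the prefactor of the tail and a pointwise version of Eq. (12) remain open.

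## Supplemental material

Below, $C$ and $c$ denote positive constants whose values may change.

**Proof of Eqs. (5) and (6).** We analyze the Laplace transform $f(\xi)=\mathbb E\,e^{-\xi\cdot Y\xi/2}$, which does not involve the temperatures. The eigenfunction and change of measure in step 3 adapt Kesten's method for heavy tails [12] to negative moments.

Under $\mathbb E_h$, the vectors $\xi_n=G_n^T\xi$ form a Markov chain on $\mathbb R^{2d}\setminus\{0\}$. With $a=|\alpha|\in(0,1)$, each step obeys $a|\xi_{n-1}|\le|\xi_n|\le|\xi_{n-1}|$. A step is a flight $e^{-\tau J}$ followed by a collision, which changes the velocity part $w$ to

$$
w_1=\frac{w+m_h|w|e}{1+m_h}.
$$

Here $e=-\hat w$ for $d=1$, and $e$ is a uniformly random unit vector for $d=3$.

*1. The law of $\xi_4$ is continuous in $\xi\ne0$ in total variation.* The vector $\xi_4$ is analytic in the times and rotations, which we let range over the connected manifold $(\mathbb R\times SO(d))^4$. We first find one point where its differential has full rank.

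For $d=1$, varying $\tau_1$ changes $|\xi_1|$, varying $\tau_2$ then changes the angle at fixed length, and the remaining maps are invertible.

For $d=3$, consider two collisions with no flight between them, starting from $w\neq0$. Varying $e_2$ moves $w_2$ in every direction normal to $e_2$. Varying $e_1$ produces any $\delta w_1\perp e_1$, and then

$$
e_2\cdot\delta w_2=\frac{\delta w_1\cdot(e_2+m_h\hat w_1)}{1+m_h}.
$$

This is nonzero for suitable $e_2$ and $\delta w_1$, so the pair produces every velocity variation. Choose $\tau_1$ so that $w\ne0$, set $\tau_2=\tau_4=0$, and take $\tau_3$ small and positive. The flight $\tau_3$ converts the variations of the first pair into arbitrary position variations, and the second pair supplies the velocity variations.

By analyticity the rank is full almost everywhere. Near a point of full rank, $\xi_4$ can replace $2d$ of the parameters as coordinates, with a Jacobian continuous in $\xi$. Finitely many such neighborhoods carry all but an arbitrarily small probability. A partition of unity gives the claim.

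*2. A relatively closed set that contains $\xi$ and is preserved by all hot steps contains every $\xi'$ with $0<|\xi'|\le a|\xi|$.* For $d=1$, a step can multiply the length by any factor in $[a,1]$, so every length $r\le|\xi|$ occurs. One further step gives the whole ellipse with semiaxes $r$ and $ar$. These ellipses cover the stated region.

For $d=3$, the choice $e=\hat w$ gives a pure flight, and $\tau\to0$ gives a pure collision. A sequence of $N$ collisions, each deflecting $w$ by $O(1/N)$, loses only $O(1/N)$ of its length in total. The set is therefore preserved by flights and by rotations of $w$. It is then preserved by the closed semigroup they generate, which is a group because it is compact.

Write $N(K)=\begin{pmatrix}0&K\\-K^T&0\end{pmatrix}$, so that $J=N(\mathrm{diag}\,\omega_j)$. For antisymmetric $X$ we have $[N(K),\mathrm{diag}(0,X)]=N(KX)$. Products of antisymmetric $3\times3$ matrices span all $3\times3$ matrices. The Lie algebra thus contains every $N(K)$, and these generate $\mathfrak{so}(6)$. So the set is invariant under all rotations. Rotating a vector into velocity space and colliding multiplies its length by any factor in $[a,1]$, which proves the claim.

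*3. The exponent.* The function $\Lambda$ is convex by Hölder's inequality. Equation (3), Jensen's inequality, and $|\xi_n|\ge a^n|\xi|$ give

$$
-s\ln(1-c_0)\le\Lambda(s)\le s\ln a^{-2}\qquad(s\ge0).
$$

Hence Eq. (6) has exactly one positive root.

Let $\mathcal TF(\xi)=p\,\mathbb E_hF(\xi_1)$. On continuous functions homogeneous of degree $-2\kappa$, this operator has spectral radius $pe^{\Lambda(\kappa)}=1$. By step 1 and the Arzelà-Ascoli theorem, $\mathcal T^4$ is compact. The Krein-Rutman theorem [13] states that a compact positive operator on such a space, with positive spectral radius, has a nonnegative eigenfunction at that radius. If $h_0$ is this eigenfunction of $\mathcal T^4$, then $h=\sum_{k=0}^3\mathcal T^kh_0$ satisfies $\mathcal Th=h$. The zero set of $h$ is closed and preserved by hot steps. By step 2 and homogeneity it is empty.

Define the Markov operator $\mathcal QF=\mathcal T(hF)/h$, with expectation $\mathbb E_{\mathcal Q}$. It reweights each hot step by $p\,h(\xi_1)/h(\xi)$, which is bounded below by a positive constant. No step increases the length of any vector, so Eq. (3) survives the reweighting with a smaller constant $c_1>0$. For every starting point $\xi$ and every vector $\theta$,

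$$
\mathbb E_{\mathcal Q}|G_n^T\theta|^2\le(1-c_1)^n|\theta|^2. \tag{S1}
$$

Jensen's inequality then gives $\mathbb E_{\mathcal Q}|\xi_1|^{-1}\ge(1+c)|\xi|^{-1}$. For $|\xi|>r_0$, let $\sigma$ be the first $n$ with $|\xi_n|\le r_0$. Up to and including that time, $|\xi_n|^{-1}\le1/(ar_0)$. Summing its mean increments gives

$$
\mathbb E_{\mathcal Q}\sum_{n<\sigma}|\xi_n|^{-1}\le C/r_0 . \tag{S2}
$$

In particular, $\sigma$ is finite almost surely.

*4. The ratio $g=f/h$ is bounded.* Conditioning on the most recent collision gives

$$
g=\mathcal Qg+\epsilon,\qquad
\epsilon(\xi)=\frac{1-p}{h(\xi)}\,\mathbb E_c\Big[e^{-(|\xi|^2-|\xi_1|^2)/2}f(\xi_1)\Big]\ge0 .
$$

In a cold collision, $|\xi|^2-|\xi_1|^2=b_c|w|^2|\hat w-e|^2$. The last factor equals 4 for $d=1$ and is uniform on $[0,4]$ for $d=3$. The average of the exponential over $e$ is therefore at most $C/(1+|w|^2)$. Some component of $w$ oscillates in $\tau$ with amplitude at least $|\xi|/\sqrt d$, and its phase has a bounded density. The further average over $\tau$ is thus at most $C/|\xi|$.

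Let $g^*(r)=\sup_{|\xi|\le r}g$, which is finite because $f\le1$. When $|\xi_1|\ge|\xi|/2$, we have $f(\xi_1)\le Cg^*(|\xi|)h(\xi)$. Otherwise the exponential is at most $e^{-3|\xi|^2/8}$. Hence

$$
\epsilon(\xi)\le C\,\frac{1+g^*(|\xi|)}{|\xi|}.
$$

Iterating the equation for $g$ up to time $\sigma$ gives

$$
g(\xi)=\mathbb E_{\mathcal Q}\Big[g(\xi_\sigma)+\sum_{n<\sigma}\epsilon(\xi_n)\Big]. \tag{S3}
$$

By Eq. (S2), $g^*(r)\le g^*(r_0)+C[1+g^*(r)]/r_0$. Choosing $r_0>2C$ shows that $g$ is bounded, and so $\epsilon=O(1/|\xi|)$. Equation (S3) also gives, for every $r_0>0$,

$$
g(\xi)\ge\min_{ar_0\le|\xi'|\le r_0}g(\xi')>0\qquad\text{whenever }|\xi|>r_0 . \tag{S4}
$$

*5. The ratio converges.* Let $L=\limsup_{|\xi|\to\infty}g$, so that $0<L<\infty$. Choose points with lengths $r_k\to\infty$ along which $g\to L$, and set $g_k(\xi)=g(r_k\xi)$.

Since $\mathcal Q$ commutes with dilations, $g_k-\mathcal Q^4g_k\to0$ locally uniformly away from the origin. By step 1, the functions $\mathcal Q^4g_k$ are locally equicontinuous. A subsequence of $g_k$ therefore converges locally uniformly to a continuous function $g_\infty=\mathcal Qg_\infty\le L$, which equals $L$ at some unit vector.

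The set where $g_\infty=L$ is closed and preserved by hot steps. By step 2 it contains $0<|\xi|\le a$. Applying Eq. (S4) with $r_0=ar_k$ gives $\liminf g\ge L$. Thus

$$
f(\xi)\sim L\,h(\xi)\qquad\text{as }|\xi|\to\infty. \tag{S5}
$$

*6. From $f$ to $P$.* Weight the histories by $e^{-\xi\cdot Y\xi/2}/f(\xi)$ and let $|\xi|\to\infty$. The weighted probability that the last $n$ collisions were hot is $\mathcal Q^ng(\xi)/g(\xi)$, which tends to one. On that event $Y\le G_nG_n^T$. By Eq. (S1), the event contributes at most

$$
\frac{\mathbb E_{\mathcal Q}\big[g(\xi_n)\operatorname{tr}G_nG_n^T\big]}{g(\xi)}\le C(1-c_1)^n
$$

to the weighted mean of $\operatorname{tr}Y$. As $n$ is arbitrary, $\|Y\|\to0$ in probability. Also, the weighted mean of $e^{\xi\cdot Y\xi/4}$ is $f(\xi/\sqrt2)/f(\xi)\to2^\kappa$, so $\xi\cdot Y\xi$ is bounded in probability.

Put $\delta=1-T_c/T_h$ and $\xi=z\sqrt{\delta/T_h}$. Equation (4) says that $P(z)/[P_h(z)f(\xi)]$ is the weighted mean of

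$$
\det(1-\delta Y)^{-1/2}\exp\Big[-\frac\delta2\,\xi\cdot Y^2(1-\delta Y)^{-1}\xi\Big].
$$

This factor is at most $(1-\delta)^{-d}$. Its exponent is $O(\|Y\|\,\xi\cdot Y\xi)$, so the factor tends to one in probability. Therefore $P(z)\sim P_h(z)f(\xi)$, and Eq. (S5) gives Eq. (5) with $\varphi(\hat z)=2^{-\kappa}Lh(\hat z)$. After normalization, the same factor converts the weighted law into the law of the history given $z$. This proves the statement about runs of hot collisions. ∎

**Proof of Eqs. (9) and (12).** Let $\nu(v)$ be the total collision rate. It lies between two positive multiples of $(1+|v|)^\gamma$, and we put $\nu_0=\inf\nu(v)$.

*1. Upper bound.* Fix $0<\lambda<1/T_h$. By energy conservation,

$$
I(v)\equiv\int dv'\,W(v'|v)\,e^{\lambda(v'^2-v^2)/2}
=\sum_i\nu_i\,\mathbb E_R\!\int du\,\mathcal M_i(u)\,|v-u|^\gamma e^{\lambda m_i(u^2-u'^2)/2},
$$

where $u'=u+(1-R)(v-u)/(1+m_i)$ is the outgoing atom velocity. The function $\mathcal M_i(u)e^{\lambda m_iu^2/2}$ is a decaying Gaussian, and $|u'|\to\infty$ in probability as $|v|\to\infty$. Dominated convergence gives $I=o(\nu)$. Choose $v_0$ so that $I\le\nu/4$ for $|v|\ge v_0$, and let $K=2\sup_{|v|\le v_0}I$.

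Collisions can heat a slow ion, but far from the center the ion stays slow only briefly. We capture this with a correction of the type Herzog and Mattingly used for Langevin diffusions [14]. Let $\chi(r)\in[0,1]$ be smooth and compactly supported, with $\chi=1$ on $[0,v_0]$ and $Kr|\chi'(r)|\le\nu_0/12$. Such a function exists because $\int dr/r$ diverges. Define

$$
V=e^{\lambda H}(1+\psi),\qquad\psi=K\chi(|v|)\,\frac{v\cdot\nabla U}{\ell^2+|\nabla U|^2},
$$

with $\ell$ large enough that $|\psi|\le1/3$. The generator $\mathcal L$ of the process satisfies

$$
e^{-\lambda H}\mathcal LV\le v\cdot\nabla_x\psi-\nabla U\cdot\nabla_v\psi+\tfrac43I-\tfrac23\nu .
$$

Outside the support of $\chi$, the right side is at most $-\nu_0/3$. As $|x|\to\infty$, Eq. (8) gives, uniformly in $v$,

$$
v\cdot\nabla_x\psi\to0,\qquad\nabla U\cdot\nabla_v\psi\ge K\chi-\nu_0/12-o(1).
$$

Treating $|v|\le v_0$ and $|v|>v_0$ separately, the right side is then at most $-\nu_0/4+o(1)$.

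Thus $\mathcal LV\le C-cV$ everywhere, and the mean of $V$ after time $t$ is at most $e^{-ct}V+C/c$. In a steady state, concavity gives

$$
\langle\min(V,N)\rangle\le\langle\min(e^{-ct}V+C/c,\,N)\rangle .
$$

Letting $t\to\infty$ and then $N\to\infty$ proves $\langle e^{\lambda H}\rangle<\infty$. With no trap, take $\psi=0$.

*2. Lower bound.* Let $d=1$, so that a hot collision gives $v'=\alpha v+(1-\alpha)u$. Fix $n$ and put $q_k=(1+\alpha)\alpha^{n-k}/(1-\alpha^{2n})$ for $k=1,\dots,n$. Then

$$
(1-\alpha)\sum_k\alpha^{n-k}q_k=1,\qquad m_h\sum_kq_k^2=\frac1{1-\alpha^{2n}} .
$$

Start in a compact set of positive steady-state probability, and let $v_*$ be large. Require exactly $n$ collisions in the next time interval $1/v_*$, all hot, with atom velocities $u_k\in[q_kv_*,q_kv_*+1]$.

During this interval the speed is $O(v_*)$, so the displacement, the force, and the time-integrated collision rate are all $O(1)$. The final velocity is $v_*+O(1)$. Multiplying the Maxwellian weights and integrating over the collision times, the event has probability at least

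$$
\exp\Big[-\frac{v_*^2}{2T_h(1-\alpha^{2n})}-O(v_*)\Big]. \tag{S6}
$$

By stationarity, and since $n$ is arbitrary, $\langle e^{\lambda v^2/2}\rangle=\infty$ for $\lambda>1/T_h$.

For $d=3$, place $u_k$ in unit balls centered at $q_kv_*$ along a fixed axis. Require each collision to be within an angle $1/v_*$ of exact backscattering. This costs only a power of $v_*$, so Eq. (S6) still holds. This completes the proof of Eq. (9).

*3. Local temperature.* Let $d=1$ and let $\Pi=\rho T=\int dv\,v^2P$ be the pressure. The mean collisional force is at most $C(1+v^2)$ in magnitude, so the first velocity moment of Eq. (1) gives

$$
|\Pi'+U'\rho|\le C(\rho+\Pi). \tag{S7}
$$

In particular, $\Pi$ is continuous. By Eq. (8), for large positive $x$ the potential is increasing, $x=o(U)$, and $\ln U'=o(U)$. Equations (9) and (S7) then make $e^{\lambda U}|\Pi'|$ integrable at $+\infty$ for every $0<\lambda<1/T_h$. Since $\Pi$ is integrable, it follows that $\Pi(x)\le C_\lambda e^{-\lambda U(x)}$.

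For the reverse bound, fix $\varepsilon>0$ and use the event of step 2 with $v_*^2/2=(1+\varepsilon)U(x)$. If no further collision occurs, the ion passes $x$ within a total time $2x$, and its velocity during the flight is at least one. Its collision rate per unit length is then bounded, so the flight survives with probability at least $e^{-Cx}$.

In the steady state, the mean rate of crossings of $x$ with $v\ge1$ is $\int_1^\infty dv\,vP\le\Pi(x)$, for almost every $x$. By Eq. (S6) and continuity,

$$
2x\,\Pi(x)\ge\exp\Big[-\frac{(1+\varepsilon)U(x)}{T_h(1-\alpha^{2n})}-o(U)\Big].
$$

As $\varepsilon$ and $n$ are arbitrary, the two bounds give $-\ln\Pi\sim U/T_h$.

Finally, dividing Eq. (S7) by $\Pi$ gives

$$
-(\ln\Pi)'=[1+o(1)]\,\frac{U'}{T}+O(1).
$$

Integrating from $x_0$ and using $x=o(U)$ yields Eq. (12). ∎
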